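# Viscosity and stress of the unitary Fermi gas at finite strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stress of a zero-range Fermi gas under a fast homogeneous deformation of arbitrary size and shape. At any temperature and scattering length it obeys a nonlinear constitutive law whose only inputs are the equilibrium pressure and the Tan contact. The error vanishes as the square root of the duration of the deformation. The known $\omega^{-1/2}$ tail of the shear viscosity and its sum rule are the first-order term of this law. At unitarity, fast shear always lowers the contact, and every cycle other than a pure dilatation dissipates energy. Ballistic flows are solved in closed form. At second order in the fugacity we follow them for all times, up to the nonlinear Boltzmann regime. For oscillating shear we obtain the high-frequency viscosity to all orders in the amplitude $h$. For small $h$, linear response fails after a time $225/(8h^4\omega)$, beyond which the viscosity decays as $1/t$.

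PACS: 67.85.Lm; 67.10.Jn; 83.60.Df

## 1. Introduction

The unitary Fermi gas is one of the fluids that come closest to the conjectured lower bound on the ratio of shear viscosity to entropy density [1]. It has no small parameter, and few statements about its viscosity are exact. Enss, Haussmann and Zwerger [2], following Taylor and Randeria [3], obtained two that hold at every temperature. In units $\hbar=m=k_B=1$ they read

$$
\eta(\omega\to\infty)=\frac{C}{15\pi\sqrt\omega},\qquad
\frac2\pi\int_0^\infty d\omega\Big[\eta(\omega)-\frac{C}{15\pi\sqrt\omega}\Big]=p-\frac{C}{4\pi a}. \tag{1}
$$

Here $p$ is the pressure, $C$ the Tan contact density [4] and $a$ the scattering length. Ref. [2] also derived the vanishing of the bulk viscosity [5] from a Ward identity and recovered the Boltzmann viscosity at high temperature. The tail was later confirmed with the operator product expansion (OPE) [6,7], and $\eta(\omega)$ is now known at second order in the fugacity [8].

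All of these results are of first order in the strain. Beyond first order, two kinds of driving are understood. Isotropic dilatations at unitarity are solved by a scale transformation [9]. Fast changes of the scattering length reduce to a two-body problem, as shown by Qi, Shi and Zhai [10] (see also [11]). Neither involves shear.

For smooth interactions, Tokatly [12] described fast anisotropic deformations by freezing the many-body state in the comoving frame. For zero-range interactions this gives an infinite stress, because the pair wave function adjusts at short distances however fast the deformation is.

Here we solve this problem to all orders in the strain. The main result is the constitutive law (8), which contains both relations (1) and the vanishing of the bulk viscosity at short times. We use the comoving frame of Ref. [12] and the OPE of Refs. [6,7,13]. We also use the standard reduction of a time-dependent point interaction to a Volterra equation [10,14]. To our knowledge, the solution for an anisotropic metric and the law that follows from it are new. Like the tail in (1), the law concerns short times. It does not determine the static viscosity or the minimum of $\eta/s$.

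Section 2 defines the model. Section 3 states the law and section 4 derives it. Section 5 treats its general consequences at unitarity. Section 6 solves ballistic flows and connects them to the Boltzmann equation, and section 7 gives the viscosity at finite amplitude. Three appendices contain the analysis of the amplitude equation and the integrals.

## 2. The Fermi gas under homogeneous strain

For $t\le0$ the gas is in a homogeneous, isotropic equilibrium state, normal or superfluid. It is then deformed according to $\mathbf x=F(t)\boldsymbol\xi$. The matrix $F$ equals $1$ for $t\le 0$ and is smooth for $t\ge0$, so $\dot F$ may jump at $t=0$. We write

$$
J=\det F>0,\qquad M=(F^TF)^{-1}.
$$

In terms of the momenta $\mathbf k_l$ conjugate to the comoving coordinates $\boldsymbol\xi_l$, the Hamiltonian is

$$
H(t)=\tfrac12\sum_l \mathbf k_l\cdot M(t)\mathbf k_l . \tag{2}
$$

The interaction is the Bethe–Peierls condition: the wave function is proportional to $1/r-1/a$ when the physical distance $r=|F\boldsymbol\xi|$ between opposite spins tends to zero. For $M=1-\delta g$ with small $\delta g$, this is the perturbation $-\frac12\delta g_{ij}\Pi_{ij}$ that underlies the Kubo formula.

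Only $M$ enters (2), so we may rotate $F$ until $F^T\dot F$ is symmetric. The Lagrangian of a particle in the potential $-\frac12\mathbf x\cdot\ddot FF^{-1}\mathbf x$ is then $\frac12\dot{\boldsymbol\xi}\cdot M^{-1}\dot{\boldsymbol\xi}$ plus a total derivative. Every history $M(t)$ is therefore realized by an irrotational flow in a time-dependent harmonic potential.

The physical momentum is $F^{-T}\mathbf k$, and the tail of the momentum distribution is $C(t)/(\mathbf k\cdot M\mathbf k)^2$. The traceless part of the stress is purely kinetic [2]. Its trace follows from Tan's energy and pressure relations [4], which are operator identities. Together they give

$$
\Pi(t)=J^{-1}F^{-T}Q(t)F^{-1}+\frac{C(t)}{4\pi a}, \tag{3}
$$

$$
Q_{ij}(t)=\sum_\sigma\int\frac{d^3k}{(2\pi)^3}\,k_ik_j\Big[n_{\mathbf k\sigma}(t)-\frac{C(t)}{(\mathbf k\cdot M\mathbf k)^2}\Big]. \tag{4}
$$

Scalars stand for multiples of the unit matrix, and $p$ and $C$ without argument denote initial values. In equilibrium $Q=p-C/4\pi a$. If $n_{\mathbf k\sigma}$ were frozen while $M$ became anisotropic, no choice of $C(t)$ would make (4) converge.

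## 3. Constitutive law for the stress

Let $\langle\cdots\rangle$ denote the average over unit vectors $\mathbf n$. For a function $\alpha(t)$ with $\alpha=1$ at $t\le0$, define

$$
u_{\mathbf n}(t)=\int_0^t dt'\,\mathbf n\cdot M(t')\mathbf n,\qquad
\rho_{\mathbf n}=\frac{\alpha}{\mathbf n\cdot M\mathbf n},\qquad
Z_{\mathbf n}(t)=e^{-i\pi/4}\int_0^t\frac{\dot\rho_{\mathbf n}(t')\,dt'}{\sqrt{u_{\mathbf n}(t)-u_{\mathbf n}(t')}} . \tag{5}
$$

The pair amplitude $\alpha$ is the solution of the linear equation

$$
\langle Z_{\mathbf n}\rangle=\frac{\sqrt\pi}{a}\,(J\alpha-1), \tag{6}
$$

which exists and is unique (Appendix A). It determines the tensor

$$
N_{ij}(t)=-\frac1{2\pi^{3/2}}\,\mathrm{Re}\int_0^t dt'\,\langle n_in_j\,\rho_{\mathbf n}^*\dot Z_{\mathbf n}\rangle . \tag{7}
$$

Consider a deformation of fixed shape and size that depends on time through $t/t_0$. As $t_0\to0$ at fixed $t/t_0$, our result is

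$$
\boxed{\;\Pi(t)=J^{-1}F^{-T}\Big[p-\frac{C}{4\pi a}+2C\,N(t)\Big]F^{-1}+\frac{C|\alpha(t)|^2}{4\pi a}+O(t_0^{1/2})\;} \tag{8}
$$

together with $C(t)=C|\alpha(t)|^2+O(t_0)$. The tensor $N$ is of order $t_0^{-1/2}$, so (8) gives both the divergent and the finite part of the stress. Near unitarity it applies for $r_e^2\ll t\ll1/\max(\varepsilon_F,T)$, where $r_e$ is the effective range. No expansion in the strain is made.

To recover (1), take $M=1-\delta g$ with $\delta g$ small and traceless. Equation (6) is then solved by $\alpha=1$, and $\rho_{\mathbf n}=1+\mathbf n\cdot\delta g\,\mathbf n$. With $\langle n_in_j\,\mathbf n\cdot\delta g\,\mathbf n\rangle=\frac2{15}\delta g_{ij}$ we find

$$
\delta\Pi(t)=-\int_0^t dt'\,G(t-t')\,\delta\dot g(t'),\qquad
G(t)=\frac{\sqrt2\,C}{15\pi^{3/2}\sqrt t}+p-\frac{C}{4\pi a}. \tag{9}
$$

Since $G(t)=\frac2\pi\int_0^\infty d\omega\,\eta(\omega)\cos\omega t$, the singular term is the tail in (1) and the constant term is the sum rule.

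## 4. Evaluation of the stress at short times

We expand the Heisenberg operator $\hat Q(t)-\hat Q(0)$, which has scaling dimension five, in local operators $\mathcal O$ at $t=0$:

$$
\hat Q_{ij}(t)-\hat Q_{ij}(0)\simeq\sum_{\mathcal O}t_0^{(\Delta_{\mathcal O}-5)/2}\,c^{\mathcal O}_{ij}\,\mathcal O . \tag{10}
$$

The coefficients depend on the strain history and on $\sqrt{t_0}/a$, but not on the state. The validity of this short-time OPE is the one many-body assumption of our derivation. It is the standard basis of exact relations such as (1) [6,7,13], but it is not a mathematical theorem. Section 6 contains a check that does not use it.

Only operators that conserve both particle numbers occur in (10). They fall into three classes.

- **One-body operators** are absent. The Hamiltonian (2) conserves the momentum $\mathbf k$ of a single particle, so the left-hand side vanishes on all one-particle states.
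- **Two-body operators** begin with the contact, of dimension four [13]. The independent operators of dimension five contain one gradient. They are vectors and vanish in an isotropic state. All others have dimension six or more.
- **Operators with three or more particles** have the summed dimension of their creation and annihilation parts [15]. Each part has at least the dimension $4.27$ of the lowest three-fermion operator [16].

Up to $O(t_0^{1/2})$, only the contact therefore contributes. The same argument applied to $\hat C(t)$ leaves a remainder $O(t_0)$.

We fix the two coefficients in the zero-energy state $(1/\xi-1/a)/4\pi$ of a pair at rest. Its contact is one. The higher two-body operators vanish in it, since it carries no energy, momentum or angular momentum. Its Fourier transform is

$$
\psi_{\mathbf k}=\varphi_{\mathbf k}-\frac{(2\pi)^3\delta(\mathbf k)}{4\pi a},\qquad \varphi_{\mathbf k}(0)=\frac1{k^2}.
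$$

The delta function is stationary. The interaction acts as a point source of strength $\alpha(t)$,

$$
i\dot\varphi_{\mathbf k}=(\mathbf k\cdot M\mathbf k)\,\varphi_{\mathbf k}-\alpha(t). \tag{11}
$$

For $\mathbf k=k\mathbf n$, substitution shows that the solution is

$$
\varphi_{\mathbf k}=\frac{\rho_{\mathbf n}-\chi_{\mathbf k}}{k^2},\qquad
\chi_{\mathbf k}(t)=\int_0^t dt'\,\dot\rho_{\mathbf n}(t')\,e^{-ik^2[u_{\mathbf n}(t)-u_{\mathbf n}(t')]}. \tag{12}
$$

At large $k$ we have $\chi_{\mathbf k}=O(k^{-2})$. Hence $\varphi_{\mathbf k}\to\alpha/(\mathbf k\cdot M\mathbf k)$, and the contact is $|\alpha|^2$. The Fresnel integral gives

$$
\int_0^\infty dk\,\chi_{\mathbf k}=\frac{\sqrt\pi}2\,Z_{\mathbf n}. \tag{13}
$$

In real space, the term $\rho_{\mathbf n}/k^2$ is $J\alpha/(4\pi|F\boldsymbol\xi|)$. By (13), the rest of the wave function takes the value $-\langle Z_{\mathbf n}\rangle/4\pi^{3/2}-1/4\pi a$ at the origin. The boundary condition requires this to equal $-J\alpha/4\pi a$, which is (6).

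Each spin has the momentum distribution $|\psi_{\mathbf k}|^2$. The delta function does not contribute to the change of $Q$, because $\varphi_{\mathbf k}(t)-\varphi_{\mathbf k}(0)$ is bounded at small $k$. Thus $Q(t)-Q(0)=2N(t)$, where

$$
N_{ij}=\frac1{2\pi^2}\Big\langle n_in_j\int_0^\infty dk\,\big(|\chi_{\mathbf k}|^2-2\,\mathrm{Re}\,\rho^*_{\mathbf n}\chi_{\mathbf k}\big)\Big\rangle . \tag{14}
$$

This integral converges absolutely. From (12), $\partial_t|\chi_{\mathbf k}|^2=2\,\mathrm{Re}\,\dot\rho_{\mathbf n}^*\chi_{\mathbf k}$. When we differentiate (14) and use (13), the terms containing $\dot\rho_{\mathbf n}$ cancel and we obtain (7).

In the many-body state, therefore, $Q(t)=p-C/4\pi a+2CN(t)+O(t_0^{1/2})$. Inserting this in (3) gives (8).

## 5. Scale invariance, contact and dissipation

From now on $1/a=0$, so that $\alpha$ is real. The angular averages can then be removed. A Gaussian integral and its derivative give, for a positive matrix $B$,

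$$
\langle(\mathbf n\cdot B\mathbf n)^{-3/2}\rangle=\frac1{\sqrt{\det B}},\qquad
3\langle \mathbf n\mathbf n\,(\mathbf n\cdot B\mathbf n)^{-5/2}\rangle=\frac{B^{-1}}{\sqrt{\det B}} . \tag{15}
$$

Define

$$
\Theta(t,t')=\int_{t'}^tM\,dt'',\qquad K=(\det\Theta)^{-1/2},\qquad \kappa=\frac1{8\sqrt2\,\pi^{3/2}} .
$$

We integrate (5) by parts and use $\rho_{\mathbf n}\,du_{\mathbf n}=\alpha\,dt$. With f.p. denoting the Hadamard finite part at $t'=t$, this gives

$$
e^{i\pi/4}Z_{\mathbf n}=-\tfrac12\,\mathrm{f.p.}\!\int_{-\infty}^t\frac{\alpha(t')\,dt'}{(\mathbf n\cdot\Theta\mathbf n)^{3/2}},\qquad
e^{i\pi/4}\rho_{\mathbf n}\dot Z_{\mathbf n}=\tfrac34\,\alpha(t)\,\mathrm{f.p.}\!\int_{-\infty}^t\frac{\alpha(t')\,dt'}{(\mathbf n\cdot\Theta\mathbf n)^{5/2}} .
$$

Only half-integer powers occur, so it does not matter whether the cutoff is placed on $t'$ or on $u_{\mathbf n}$. By (15), equations (6) and (7) become

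$$
\mathrm{f.p.}\!\int_{-\infty}^t dt'\,\alpha(t')K(t,t')=0, \tag{16}
$$

$$
\dot N(t)=-\kappa\,\alpha(t)\;\mathrm{f.p.}\!\int_{-\infty}^t dt'\,\alpha(t')\,\Theta^{-1}(t,t')K(t,t'). \tag{17}
$$

For any positive function $b(t)$, the substitution

$$
M\to b^2M,\qquad dt\to dt/b^2,\qquad \alpha\to b^2\alpha
$$

leaves $u$, $\rho$, $Z$ and $N$ unchanged. A dilatation $F=b$ is thus equivalent to no deformation, and it gives $N=0$ and $\Pi=p\,b^{-5}$. This reproduces the scaling solution [9] and the vanishing of the bulk viscosity.

Shear behaves differently in two respects. First, it always depletes the contact. Appendix A shows that, to leading order in $t_0$,

$$
0<C(t)\le J^{-4/3}\,C, \tag{18}
$$

with equality only if the entire history up to $t$ is a dilatation.

Second, shear always dissipates. The energy density is $\frac12\mathrm{tr}\,\Pi$. When (14) is contracted with $M$, its second term is proportional to $\alpha\langle Z_{\mathbf n}\rangle=0$. Hence

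$$
J\varepsilon(t)=\frac p2\,\mathrm{tr}M+\frac{C}{2\pi^2}\Big\langle\mathbf n\cdot M\mathbf n\int_0^\infty dk\,|\chi_{\mathbf k}|^2\Big\rangle+O(t_0^{1/2}). \tag{19}
$$

The second term is non-negative. By (12), it vanishes only if the Fourier transform of the real function $d\rho_{\mathbf n}/du_{\mathbf n}$, restricted to the elapsed interval, vanishes for every $\mathbf n$. In that case $\rho_{\mathbf n}=1$ throughout, which means that $M$ is a multiple of the unit matrix. Every fast closed cycle other than a dilatation therefore costs a strictly positive work of order $C/\sqrt{t_0}$.

## 6. Ballistic flows and the Boltzmann-equation limit

The flow $F=1+At$ with symmetric $A$ needs no potential at $t>0$. It is produced by imprinting the phase $\mathbf x\cdot A\mathbf x/2$ on every particle. We write $f=\mathbf n\cdot F\mathbf n$ and take $F$ to be positive. Appendix B solves (16) and (17) in closed form:

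$$
C(t)=\frac CJ\,\langle f^{-1/2}\rangle^2, \tag{20}
$$

$$
\frac{d}{dt}\big(JF^2\Pi\big)=\frac{C}{\sqrt2\,\pi^{3/2}\,t^{3/2}}\;F^2\,\langle f^{-1/2}\rangle\Big\langle\frac{\mathbf n\mathbf n-1/3}{f^2}\Big\rangle . \tag{21}
$$

For a uniaxial flow with $F_{zz}=1+\gamma$, for example, $C(t)/C=\operatorname{arsinh}^2\!\sqrt\gamma\,/[\gamma(1+\gamma)]$.

At second order in the fugacity $z$, this flow can be solved for all times without the OPE. In the laboratory frame, a pair starts in the relative state $e^{i\mathbf r\cdot A\mathbf r/4}\psi_0(\mathbf r)$ and evolves with the static Hamiltonian. The function $r\psi$ of the s-wave obeys a Neumann condition at $r=0$, and all other partial waves are free.

Let $\mathcal A$ be the coefficient of $1/4\pi r$ in $\psi$, and let $D$ be the traceless matrix of second derivatives of its d-wave part at the origin. The corresponding propagators give

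$$
\mathcal A=\frac{2}{(4\pi it)^{1/2}}\int\frac{d^3r}{r}\,e^{i\mathbf r\cdot F\mathbf r/4t}\psi_0,\qquad
D=-\frac{1}{4t^2(4\pi it)^{3/2}}\int d^3r\,\Big(\mathbf r\mathbf r-\frac{r^2}3\Big)e^{i\mathbf r\cdot F\mathbf r/4t}\psi_0 . \tag{22}
$$

The comoving relative momentum $\mathbf k=-iF\nabla-A\mathbf r/2$ is conserved by the free motion. Its second moment changes only through the source $-\mathcal A\,\delta(\mathbf r)$, at the rate $2\,\mathrm{Im}[\mathcal A^*(\mathbf k\mathbf k\,\psi)(0)]$. The subtraction in (4) removes the power divergences of this expression. The s-wave contains only odd powers of $r$ and has no finite part, so the rate is $-2F\,\mathrm{Im}(\mathcal A^*D)F$.

A pair contributes $2\mathbf k\mathbf k$ to $Q$, and its center of mass supplies the weight $2^{3/2}z^2\lambda_T^{-3}$, where $\lambda_T=\sqrt{2\pi/T}$. The thermal sum over $\psi_0$ then yields

$$
\frac d{dt}\big(JF^2\Pi\big)=-\frac{2^{5/2}z^2F^2}{16\pi^2\lambda_T^3\,t^4}\,\mathrm{Re}\int\frac{d^3r}{r}\int d^3r'\Big(\mathbf r'\mathbf r'-\frac{r'^2}3\Big)e^{i(\mathbf r'\cdot F\mathbf r'-\mathbf r\cdot F\mathbf r)/4t}\varrho(\mathbf r',\mathbf r)+O(z^3). \tag{23}
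$$

The two-body density matrix at unitarity follows from the same Neumann condition:

$$
\varrho(\mathbf r',\mathbf r)=\Big(\frac T{4\pi}\Big)^{3/2}\Big[e^{-T|\mathbf r-\mathbf r'|^2/4}+\frac{2}{Trr'}\,e^{-T(r+r')^2/4}\Big]. \tag{24}
$$

For $Tt\ll1$ at fixed $F$, we rotate the radial contours by $\mp\pi/4$. The phase factor becomes a Gaussian of width $\sqrt t$, and we may expand

$$
\varrho=\frac{4\sqrt{\pi T}}{16\pi^2rr'}\Big[1-\frac T4(r^2+r'^2)+\dots\Big].
$$

The radial integrals of the leading term are $e^{-i\pi/4}\sqrt{\pi t/f}$ and $-8t^2/f'^2$, where $f'$ refers to the direction of $\mathbf r'$. They reproduce (21) with $C=4z^2T^2/\pi$, the known high-temperature contact [2]. The relative correction is $O(Tt)$. This confirms both the law (8) and the order of its remainder, at arbitrary strain.

For $Tt\gg1$ at fixed $F$, the second term of (24) contributes only $O(t^{-4})$ to (23). In the first term, the integral over $\mathbf r'$ sets $\mathbf r'\simeq\mathbf r$ and produces the factor $e^{-\mathbf r\cdot F^2\mathbf r/4Tt^2}$. The result is

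$$
\frac d{dt}\big(JF^2\Pi\big)=-\frac{2^{7/2}z^2T^2}{\pi\lambda_T^3}\,F^2\Big\langle\frac{\mathbf n\mathbf n-1/3}{(\mathbf n\cdot F^2\mathbf n)^2}\Big\rangle . \tag{25}
$$

This is the second moment of the nonlinear Boltzmann collision integral, with cross section $4\pi/q^2$ at relative momentum $q$, for the free-streaming distribution $e^{-\mathbf q\cdot F^2\mathbf q/T}$.

For small strain, (25) gives the relaxation rate $1/\tau_\eta=16\sqrt2\,zT/15\pi$. With $p=2zT/\lambda_T^3$ we recover $p\tau_\eta=15T^{3/2}/32\sqrt\pi$, the viscosity found analytically in Refs. [2,17]. For $t\ll\tau_\eta$, equation (23) thus connects the contact regime to kinetic theory at any strain.

## 7. Results for the shear viscosity at finite amplitude

We now take the metric generated by $F=e^{tL}$ for $t>0$, where $L$ is constant, traceless and acts in a plane. Define

$$
\dot\gamma^2=\tfrac12\mathrm{tr}(L+L^T)^2,\qquad \omega^2=4\det L,\qquad h=\dot\gamma/\omega .
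$$

For real $\omega$, this is a circularly polarized shear of frequency $\omega$ and amplitude $h$. The limit $\omega\to0$ at fixed $\dot\gamma$ gives the metric of simple shear, and $\omega^2=-\dot\gamma^2$ gives planar extension.

In the plane, $e^{tL}=\cos(\omega t/2)+(2L/\omega)\sin(\omega t/2)$. Therefore

$$
\tfrac12\mathrm{tr}\,[M^{-1}(t)M(t')]=1+h^2[1-\cos\omega(t-t')] .
$$

For $2\times2$ matrices of unit determinant, the double time integral of this expression is $\det\int M$. For $t'>0$ and $s=t-t'$ it follows that

$$
K=\frac{1}{s^{3/2}\sqrt\Delta},\qquad \Delta=1+h^2y(\omega s),\qquad y(x)=1-\frac{2(1-\cos x)}{x^2}. \tag{26}
$$

Equation (16) is now a convolution. By (15), the times $t'<0$ contribute the source $S(t)=2\langle u_{\mathbf n}(t)^{-1/2}\rangle$. The Laplace transform of the amplitude is

$$
\hat\alpha(\nu)=\frac{\hat S(\nu)}{\Lambda(\nu)},\qquad
\Lambda(\nu)=2\sqrt{\pi\nu}+\int_0^\infty ds\,e^{-\nu s}\,\frac{1-\Delta^{-1/2}}{s^{3/2}} . \tag{27}
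$$

Together with (17), this reduces the start-up of all these flows to quadratures.

Let $\omega$ be real and $\omega t\gg1$, with $t$ still short on the many-body scale. The form $\Lambda(\nu)=\Lambda(0)+\int_0^\infty ds\,(1-e^{-\nu s})K$ shows that $\Lambda$ has no zeros in $\mathrm{Re}\,\nu\ge0$. Late times are therefore governed by the $\nu^{-1/2}$ singularity of $\hat S$, which dominates those at nonzero multiples of $i\omega$. With $\bar M$ the period average of $M$,

$$
\alpha(t)\simeq\frac{2\langle(\mathbf n\cdot\bar M\mathbf n)^{-1/2}\rangle}{\Lambda(0)\sqrt t}.
$$

At any finite amplitude the contact thus decays as $1/t$.

For small $h$, Appendix C gives $\Lambda(0)=4\sqrt{2\pi\omega}\,h^2/15$. In the limit $h\to0$ at fixed $h^4\omega t$, equation (27) reduces to $\hat\alpha=1/(\nu+\sqrt{\nu/t_h})$, whose inverse gives

$$
C(t)=C\Big[e^{t/t_h}\operatorname{erfc}\sqrt{t/t_h}\Big]^2,\qquad t_h=\frac{225}{8h^4\omega}. \tag{28}
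$$

We define the viscosity at finite amplitude as the mean absorbed power divided by $\dot\gamma^2$. For $\omega t\gg1$ the amplitude $\alpha$ varies slowly. The change of $N$ over one period is then independent of the phase, and the mean power is $C\,\mathrm{tr}(\bar M\dot N)$. The trace identity above gives

$$
\mathrm{tr}(\bar M\Theta^{-1})=\frac1s\Big[1+\frac{2(1+h^2)}{\Delta}\Big].
$$

The kernel in (17) falls off as $s^{-5/2}$, so $\alpha(t')$ may be replaced by $\alpha(t)$, with a relative error $O(1/\omega t)$ at fixed $h$. We obtain

$$
\eta(\omega,h)=\frac{C(t)}{15\pi\sqrt\omega}\,\Phi(h), \tag{29}
$$

$$
\Phi(h)=\frac{15}{8\sqrt{2\pi}\,h^2}\int_0^\infty\frac{dx}{x^{5/2}}\Big[1-\Delta^{-1/2}+2(1+h^2)\big(1-\Delta^{-3/2}\big)\Big], \tag{30}
$$

where $\Delta=1+h^2y(x)$. The integrand is positive. For small amplitude (Appendix C),

$$
\Phi(h)=1+\frac{64\sqrt2-71}{42}\,h^2+O(h^4)\simeq1+0.465\,h^2 .
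$$

The tail in (1) is the limit $h\ll1$, $t\ll t_h$ of (29). A finite amplitude changes it in two ways. It raises the absorption per unit contact by the factor $\Phi$, and it depletes the contact. The second effect wins at late times, where the absorbed energy grows as $\ln t$ instead of linearly.

## 8. Conclusions

The high-frequency tail and the sum rule of the shear viscosity are the first term of a constitutive law that holds at arbitrary strain. The same two equilibrium quantities, $p$ and $C$, fix the full nonlinear response at short times. At unitarity the law singles out dilatations as the only deformations that neither dissipate energy nor reduce $J^{4/3}C(t)$. It can be solved for ballistic flows and for planar flows with a constant velocity gradient.

The many-body step rests on the OPE. We have checked it independently against the linear-response relations (1), the scaling solution, and the exact dynamics of ballistic flows at second order in the fugacity. The response of the degenerate gas at times of order $1/\varepsilon_F$ and beyond, and with it the static viscosity, remains open.

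## Appendix A. Solution of the amplitude equation

We apply the substitution of section 5 with $b=J^{1/3}$, so that $\det M=1$. Write $K=s^{-3/2}-w(t,t')$ with $s=t-t'$. Minkowski's determinant inequality gives

$$
(\det\Theta)^{1/3}\ge\int_{t'}^t dt''\,(\det M)^{1/3}=s .
$$

Hence $w\ge0$, with equality only if $M$ is constant on $[t',t]$.

On this interval, write $M(t'')=M(t)^{1/2}(1+X)M(t)^{1/2}$. Then $X=O(s)$, and $\det(1+X)=1$ implies $\mathrm{tr}X=O(s^2)$. It follows that $w=O(s^{1/2})$ and $\partial_tw=O(s^{-1/2})$ at small $s$. Both are integrable at large $s$.

With $V(t)=\int_{-\infty}^tdt'\,w(t,t')\alpha(t')$, equation (6) reads

$$
\int_0^t\frac{\dot\alpha(t')\,dt'}{\sqrt{t-t'}}=-\frac{V(t)}2+\frac{\sqrt\pi\,e^{i\pi/4}}{a}(b\alpha-1).
$$

Abel inversion gives

$$
\alpha(t)=1-\frac1{2\pi}\int_0^t\frac{dt'}{\sqrt{t-t'}}\Big[V(t')-\frac{2\sqrt\pi\,e^{i\pi/4}}a\big(b(t')\alpha(t')-1\big)\Big]. \tag{A.1}
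$$

This is a Volterra equation of the second kind with a weakly singular kernel. Its Neumann series converges to a unique continuous solution. Since $V$ and $b$ are Lipschitz and the bracket vanishes at $t'=0$, the solution is continuously differentiable.

At unitarity $\alpha$ is real. Suppose it had a first zero at $t_1$. The integral (16) at $t=t_1$ would then converge without a finite part and be strictly positive, which is a contradiction. Hence $\alpha>0$ and $V\ge0$, and (A.1) gives $\alpha\le1$.

If $M$ differs from $1$ at some time before $t$, then $V>0$ on an interval and $\alpha(t)<1$. Undoing the substitution gives (18).

## Appendix B. Integrals for ballistic flows

For $F=1+At$ we have

$$
\Theta(t,t')=(t-t')F^{-1}(t)F^{-1}(t')\quad(t'>0),\qquad \Theta(t,-s)=F^{-1}(t+sF)\quad(s>0).
$$

Put $c=\mathbf n\cdot A\mathbf n$, so that $f=1+ct$, and define

$$
I_\mu=\mathrm{f.p.}\!\int_0^t\frac{dt'}{\sqrt{1+ct'}\,(t-t')^{\mu}} .
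$$

For $\mu=3/2$ the integrand has the primitive $2\sqrt{1+ct'}/(f\sqrt{t-t'})$. Hence

$$
I_{3/2}=-\frac2{f\sqrt t},\qquad I_{5/2}=-\frac23\,\partial_tI_{3/2}=t^{-3/2}\Big(\frac4{3f^2}-\frac2f\Big).
$$

Insert $\alpha=J^{-1/2}\langle f^{-1/2}\rangle$ in (16). The positive times contribute $J^{1/2}\langle I_{3/2}\rangle$. By (15), the negative times contribute

$$
J^{1/2}\int_0^\infty ds\,\langle(t+sf)^{-3/2}\rangle=2J^{1/2}t^{-1/2}\langle f^{-1}\rangle .
$$

The two contributions cancel. By uniqueness this is the solution, which proves (20).

In (17) we use $F(t')=F-A(t-t')$ for positive times and (15) for negative times. This gives $\dot N=-\kappa\langle f^{-1/2}\rangle FY$, with

$$
Y=F\langle I_{5/2}\rangle-A\langle I_{3/2}\rangle+\frac{2}{t^{3/2}}\Big\langle\frac{\mathbf n\mathbf n}f\Big\rangle
=t^{-3/2}\Big[\frac43F\langle f^{-2}\rangle+2\Big\langle\frac{\mathbf n\mathbf n-1}{f}\Big\rangle\Big].
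$$

The divergence theorem for $x_j/(\mathbf x\cdot F\mathbf x)$ on the unit ball gives $\langle(\mathbf n\mathbf n-1)/f\rangle=-2F\langle\mathbf n\mathbf n/f^2\rangle$. Thus

$$
Y=-4t^{-3/2}F\,\big\langle(\mathbf n\mathbf n-1/3)/f^2\big\rangle .
$$

Since $JF^2\Pi=p+2CN$ to the order considered, equation (21) follows.

## Appendix C. Expansion at small amplitude

We use

$$
\mathrm{f.p.}\!\int_0^\infty dx\,x^{\mu-1}\cos bx=\Gamma(\mu)\cos(\pi\mu/2)\,b^{-\mu},
$$

together with the fact that the finite part of a pure power vanishes. Since $(1-y)^2=(6-8\cos x+2\cos2x)/x^4$, we find

$$
\int_0^\infty\frac{y\,dx}{x^{3/2}}=\frac{8\sqrt{2\pi}}{15},\qquad
\int_0^\infty\frac{y\,dx}{x^{5/2}}=\frac{16\sqrt{2\pi}}{105},\qquad
\int_0^\infty\frac{y^2\,dx}{x^{5/2}}=\frac{214-128\sqrt2}{99}\cdot\frac{16\sqrt{2\pi}}{105}.
$$

The first integral gives $\Lambda(0)$ to order $h^2$, and with it $t_h=4\pi/\Lambda(0)^2$. The bracket in (30) equals

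$$
\tfrac72h^2y+h^4\big(3y-\tfrac{33}8y^2\big)+O(h^6).
$$

The other two integrals then give $\Phi(0)=1$ and the coefficient $(64\sqrt2-71)/42$.
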